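# An exact criterion and a universal bound for ergodicity breaking in heterogeneous diffusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which diffusivity landscapes $D(x)$ break ergodicity. For one-dimensional Stratonovich diffusion with arbitrary $D(x)$, we find a necessary and sufficient condition for the time averaged mean squared displacement $\overline{\delta^2}$ to be self-averaging. It implies that the law $\langle x^2(t)\rangle\sim Kt^p$ is compatible with ergodicity exactly when $1/2<p\le1$. We then consider Markov processes with detailed balance in any dimension. If $\langle\overline{\delta^2}\rangle$ ages as $T^{q-1}$ with $q\neq1$ and the entropy grows as $(d_S/2)\ln t$, self-averaging is impossible. Under a mild condition on the kurtosis, the upper limit of the ergodicity breaking parameter is at least $2q(1-q)^2/[(1+q)d_S]$. The coefficient is optimal for every $q$.

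Single particle tracking usually yields a few long trajectories, so transport coefficients are obtained from time averages. In weakly non-ergodic systems [1] these averages show two anomalies. Their mean depends on the measurement time, which is called ageing, and their amplitude differs from one trajectory to the next. Continuous time random walks show both [2]. The two are nevertheless distinct: scaled Brownian motion ages, although its amplitude scatter vanishes [3].

Cherstvy, Chechkin and Metzler found both anomalies in the heterogeneous diffusion process (HDP) with $D(x)\propto|x|^\alpha$ [4]. They closed by asking for the minimal condition under which weak ergodicity breaking occurs. Later studies treated other prescribed profiles and the dependence on $\alpha$ [5]. Infinite ergodic theory gave the statistics of integrable observables for diffusivities with power-law asymptotics [6], and occupation times have been analysed in special landscapes [7]. Recent work relates the scatter to a Lévy-stable internal clock [8] and re-examines the definition of ergodicity [9]. These results on the scatter rely on a particular profile or scaling structure.

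Can one decide, for an arbitrary landscape, whether time averages are reproducible? Here we answer this question completely for the Langevin equation of Ref. [4], and we find the anomalous exponents for which ergodicity is possible. We also show that ageing forces scatter in any dimension, provided that detailed balance holds and the entropy grows at most logarithmically. All proofs are given in the Supplementary Material (SM).

*Model.* Consider the Stratonovich equation $dx/dt=\sqrt{2D(x)}\,\zeta(t)$, with unit white Gaussian noise $\zeta$ and $x(0)=0$. As in Ref. [4], its solution is defined through a standard Wiener process $B_t$:

$$x(t)=F(B_t),\qquad F^{-1}(x)=\int_0^x\frac{dx'}{\sqrt{2D(x')}}.\tag{1}$$

We call $D$ *admissible* if this integral is an increasing bijection of the real line and the mean squared displacement (MSD) $\langle x^2(t)\rangle$ is finite for all $t$. No smoothness, symmetry or scaling is assumed.

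For lag time $\Delta$ and trajectory length $T$, put $\tau=T-\Delta$ and

$$\overline{\delta^2}=\frac{Q(\tau)}{\tau},\qquad Q(\tau)=\int_0^\tau h_t\,dt,\qquad h_t=|x(t+\Delta)-x(t)|^2.\tag{2}$$

We write $m(t)=\langle h_t\rangle$ and $M(\tau)=\langle Q(\tau)\rangle$. The ergodicity breaking parameter is $\mathrm{EB}=\mathrm{Var}\,Q/M^2$ [2]. All limits $T\to\infty$ are taken at fixed $\Delta$.

The process is *self-averaging* at lag $\Delta$ if $\mathrm{EB}\to0$. It is *ergodic* if, for every $\Delta$, $\overline{\delta^2}$ converges in probability to a non-random limit, and this limit is asymptotic to $\langle x^2(\Delta)\rangle$ for large $\Delta$.

*The criterion.* Define the local MSD and its integral,

$$\gamma(y)=\big\langle[F(y+B_\Delta)-F(y)]^2\big\rangle,\qquad G(y)=\int_0^y\gamma(y')\,dy'.\tag{3}$$

Both are obtained from $D(x)$ by quadratures.

**Result 1.** For every admissible $D$ and every $\Delta>0$, the following are equivalent.

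(i) $\mathrm{EB}\to0$.

(ii) The ratio of $\overline{\delta^2}$ to some non-random function of $T$ tends to 1 in probability.

(iii) For every real $\lambda$, including negative values,

$$\lim_{y\to+\infty}G(\lambda y)/G(y)=\lambda.\tag{4}$$

In that case $\overline{\delta^2}\sim G(\sqrt T)/\sqrt T$ in mean square.

Thus the spatial average $G(y)/y$ must vary slowly and be asymptotically the same on both sides. The equivalence of (i) and (ii) shows that a non-vanishing EB cannot be caused by rare trajectories alone.

For the power law one has $\gamma(y)\simeq|y|^{2p-2}$ with $p=2/(2-\alpha)$, so Eq. (4) fails whenever $\alpha\ne0$. This recovers the scatter seen in Ref. [4]. The criterion also fails if $D$ takes different constant values on the two half-lines, although the MSD is then linear.

Using local time to pass from spatial averages to time averages is a classical idea [10]. The main point of Result 1 is necessity, which holds without any prior regularity of $G$.

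*Admissible exponents.* The criterion restricts the MSD from both sides.

**Result 2.** Fix $K,p>0$, and consider admissible landscapes with $\langle x^2(t)\rangle\sim Kt^p$.

(a) One that is self-averaging, at some lag or at all lags, exists if and only if $1/2\le p\le1$.

(b) An ergodic one exists if and only if $1/2<p\le1$.

Superdiffusion, and subdiffusion with $p\le 1/2$, therefore break ergodicity in every landscape. For $1/2<p<1$ we construct landscapes made of widely separated fast regions, for which

$$\lim_{T\to\infty}\overline{\delta^2}=K\Delta^p\quad\text{for every }\Delta>0,\qquad\langle x^2(t)\rangle\sim Kt^p.\tag{5}$$

They satisfy $F(y)\sim\Lambda\,\mathrm{sgn}(y)|y|^p$ with a constant $\Lambda$. Their large-scale limit is thus exactly the non-ergodic power-law HDP of Ref. [4]. In this range, even the complete scaling limit does not decide ergodicity.

*Arbitrary dimension and interpretation.* Now let $x(t)$ be a time-homogeneous, non-explosive Markov process in $\mathbb R^d$ or a subset of it, started at the origin. We assume detailed balance: the transition density $W_t(x,x')$ is symmetric with respect to a measure $\mu$, which need not be normalisable. Examples are trap models in a fixed environment and the diffusion equations

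$$\partial_tP=\nabla\cdot\big[D^{1-\eta}\nabla(D^\eta P)\big],\qquad d\mu=D^{-\eta}dx.\tag{6}$$

Here $\eta=1$, $1/2$ and $0$ give the Itô, Stratonovich and kinetic interpretations. Static potentials may be added.

We assume that $\langle h_t^2\rangle$ is bounded on bounded time intervals. For $t>0$, the density $\rho_t=W_t(0,\cdot)$ is taken to be square integrable and to have finite entropy. Define

$$S(t)=-\int\rho_t\ln\rho_t\,d\mu,\qquad\sigma(t)=\frac{dS}{dt},\qquad d_S=\liminf_{t\to\infty}\frac{2S(t)}{\ln t}.\tag{7}$$

Let $\kappa=\tau M^{-2}\int_0^\tau\langle h_t^2\rangle dt$ be the kurtosis of the pooled increments. We say that the process has *ageing exponent* $q>0$ if $M(\lambda\tau)/M(\tau)\to\lambda^q$ for all $\lambda>0$. This means $\langle\overline{\delta^2}\rangle\simeq T^{q-1}$ up to a slowly varying factor.

**Result 3.** For all $T>\Delta>0$,

$$\sqrt{\mathrm{EB}}\ \ge\ \frac1{M(\tau)}\left[2\int_0^\tau\frac{[m(\tau)-m(s)]^2}{\sigma(s)}\,ds\right]^{1/2}-\sqrt{\frac{\kappa\Delta}{\tau}}.\tag{8}$$

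If the ageing exponent is $q\ne1$ and $d_S<\infty$, the process is not self-averaging. If in addition $\kappa=o(T)$, then

$$\limsup_{T\to\infty}\mathrm{EB}\ \ge\ \frac{2q(1-q)^2}{(1+q)\,d_S},\tag{9}$$

where the right side is infinite for $d_S=0$. For no $q$ can the coefficient of $1/d_S$ be increased.

The variance inequality behind Eq. (8) is a time-resolved form of the thermodynamic uncertainty relation for state observables [11], and is closely related to recent fluctuation-response identities [12]. We claim no novelty for that method. Uncertainty relations have also been used to limit the duration of anomalous diffusion [13]. What is new here is the link between ageing and scatter, and the optimal bound (9). Time resolution is essential for it: a bound in terms of the total entropy production, which diverges, would give nothing. We note three consequences.

First, the hypothesis on $d_S$ is mild. If $\mu(|x|\le r)\le Cr^{d_f}$ for $r\ge1$ and $\langle x^2(t)\rangle\sim Kt^p$, then $d_S\le p\,d_f$. The combination of ageing with $q\neq1$ and vanishing scatter, found in scaled Brownian motion, thus cannot occur in such a static medium with detailed balance.

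Second, suppose in addition that $x(t)$ is a martingale, as in driftless Itô dynamics. Then $q=p$, so *every* anomalous exponent excludes self-averaging. For $\kappa=o(T)$,

$$\limsup_{T\to\infty}\mathrm{EB}\ \ge\ \frac{2(1-p)^2}{(1+p)\,d_f}.\tag{10}$$

For Itô diffusion with $D(x)\ge c(1+|x|)^{-k}$ and $k\geq0$, one may take $d_f=d+k$. The ergodic subdiffusion (5) has no counterpart in this class.

Third, for model (1) one always has $d_S=1$, and $\kappa=o(T)$ follows from the existence of $q$. Hence $\limsup\mathrm{EB}\ge2q(1-q)^2/(1+q)$ for every admissible landscape with an ageing exponent. For $D\propto|x|$ we have $q=2$, and the bound is $4/3$. This is consistent with the simulated value of about $1.4$ in Ref. [4], and it excludes the approximate analytical value $2/3$ given there.

*Conclusions.* For one-dimensional Stratonovich diffusion, amplitude scatter persists exactly when Eq. (4) fails. This answers the closing question of Ref. [4] for that model, and it identifies $1/2<p\le1$ as the range in which ergodicity is possible.

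For general dynamics with detailed balance, ageing together with logarithmic entropy growth is sufficient for scatter, and Eq. (9) gives the optimal bound on its size. This bound concerns the upper limit of EB, since EB need not converge. A necessary and sufficient condition in higher dimensions, or for other interpretations, remains open.

## Supplementary Material

We write $\|\cdot\|$ for the root mean square, and $c,C$ for positive constants that may change from line to line.

### S1. Removing the noise of single increments

Let $H_t$ be a fixed functional of the path on $[t,t+w]$, and let $g(x)$ be the mean of $H_0$ for a start at $x$. Put $A(\tau)=\int_0^\tau g(x(t))dt$. Then

$$\Big\|\int_0^\tau H_t\,dt-A(\tau)\Big\|^2\le w\int_0^\tau\langle H_t^2\rangle\,dt.\tag{S1}$$

Indeed, let $\xi_t=H_t-g(x(t))$ for $t\le\tau$, and $\xi_t=0$ afterwards. For fixed $r$, the variables $\xi_{r+jw}$, $j=0,1,\dots$, are orthogonal by the Markov property. Apply the Cauchy–Schwarz inequality to $\int_0^w\sum_j\xi_{r+jw}\,dr$ and use $\langle\xi_t^2\rangle\le\langle H_t^2\rangle$.

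Unless stated otherwise, $H_t=h_t$ and $w=\Delta$, so that $\langle A\rangle=M$.

### S2. Proof of Result 1

Finiteness of the MSD and monotonicity give $|F(y)|\le C_\epsilon e^{\epsilon y^2}$ for every $\epsilon>0$. All moments of $Q$ are therefore finite. Rescale so that $\Delta=1$, let $R=\sqrt\tau\ge2$, and define, with $k$ integer,

$$b_k=[F(k+1)-F(k)]^2,\qquad V(R)=\sum_{|k|\le R}b_k,\qquad Z(R)=\sum_kb_ke^{-|k|/R}.$$

*Step 1: estimates for any nondecreasing $F$.* With absolute constants,

$$\gamma(y)\ge c\,b_k\quad(k-1\le y\le k),\qquad\gamma(y)\le\big\|[F(y+B_1)-F(y)]^2\big\|\le C\sum_kb_ke^{-|k-y|}.\tag{S2}$$

The first bound follows by restricting to $B_1\ge2$. For the second, the segment from $y$ to $y+z$ meets at most $|z|+2$ cells $[k,k+1]$, each with $|k-y|\le|z|+1$. Hence

$$[F(y+z)-F(y)]^2\le(|z|+2)\,e^{|z|+1}\sum_kb_ke^{-|k-y|}.$$

Let $L(z)$ be Brownian local time at level $z$ up to time 1. It is continuous in $z$ in mean square, it has positive mean, and $\int L\,dz=1$. The strong Markov property at the hitting time of $z$ gives $\langle L(z)\rangle\le e^{-z^2/2}$ and $\|L(z)\|\le e^{-z^2/4}$. By scaling, $A$ has the law of $R\int\gamma(y)L(y/R)dy$.

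We use Eq. (S2), Minkowski's inequality and

$$e^{-y^2/4R^2}\le e^{1-|y|/R}\le e^{1-|k|/R}e^{|k-y|/2}.$$

These give

$$M\ge cRV(2R),\qquad\|A\|\le CRZ(R),\qquad\|Q-A\|^2\le\int_0^\tau\langle h_t^2\rangle dt\le CRZ(R)^2.\tag{S3}$$

*Step 2: compactness.* Suppose that $V$ is *doubling*, that is, $V(2R)\le CV(R)$ for large $R$. Then there is a $\beta$ such that $Z(sR)\le Cs^\beta V(R)$ for all $s\ge1$. By Eq. (S2), the measures $\nu_R(dz)=R\gamma(Rz)dz/V(R)$ satisfy

$$\nu_R([-2,2])\ge c,\qquad\nu_R([-s,s])\le Cs^\beta\quad(s\ge1).$$

Every sequence $R\to\infty$ therefore has a subsequence along which $\nu_R$ converges vaguely to some $\nu\ne0$. The continuity and Gaussian decay of $L$ give

$$\int L\,d\nu_R\to I=\int L\,d\nu$$

in mean square, and $\langle I\rangle>0$. By Eq. (S3), $\|Q-A\|/[RV(R)]\to0$. So $Q/[RV(R)]$ converges to $I$ in law, together with its first two moments.

*Step 3: (ii) implies doubling.* Suppose $Q/Q_*(\tau)\to1$ in probability, with $Q_*$ non-random.

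Let $F_1$ be $F$ frozen outside $[-\lfloor R\rfloor,\lfloor R\rfloor]$, meaning that it is continued by constants. With probability at least $c$, the Wiener path stays in this interval up to time $\tau+1$, and then $Q=Q[F_1]$. Equation (S3) gives $\langle Q[F_1]\rangle\le CRV(R)$. By Markov's inequality, $Q\le CRV(R)$ with probability bounded away from zero. Hence $Q_*\le CRV(R)$.

Let $F_2$ be $F$ frozen outside the cells with $|k|\le2R$. By monotonicity, $Q\ge Q[F_2]$. Equation (S3) gives

$$\langle Q[F_2]\rangle\ge cRV(2R),\qquad\|Q[F_2]\|\le CRV(2R).$$

By the Paley–Zygmund inequality, $Q\ge cRV(2R)$ with probability bounded away from zero. Hence $Q_*\ge cRV(2R)$.

Thus $V$ is doubling and $Q_*$ is comparable to $RV(R)$. Every limit $I$ in Step 2 is consequently non-random.

*Step 4: (ii) implies (iii).* Let $u(t,z)$ be the solution of $\partial_tu=\frac12\partial_z^2u$ obtained by convolving $\nu$ with the Gaussian kernel. Take a smooth $f$ with compact support in $(0,1)$, and put

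$$e_f=\exp\Big(\int_0^1f'dB-\frac12\int_0^1f'^2dt\Big).$$

Apply the Cameron–Martin formula to $\int L\,d\nu_R$ and pass to the limit. This gives

$$\langle(e_f-1)I\rangle=\int_0^1\big[u(t,f(t))-u(t,0)\big]dt.$$

The left side vanishes because $I$ is constant. Let $f$ converge boundedly to $z$ times the indicator of $[s,s']\subset(0,1)$. Since $s$ and $s'$ are arbitrary, $u(t,z)=u(t,0)$ for all $z$ and $0<t<1$.

Letting $t\to0$ shows that $\nu$ is a positive multiple of Lebesgue measure. Hence $G(\lambda R)/G(R)\to\lambda$ along the subsequence. Every sequence has such a subsequence, so Eq. (4) follows.

*Step 5: (iii) implies (i).* By Eqs. (4) and (S2), $V(4R)\le CG(R)$. In particular, $V$ grows at most polynomially. The upper bound in Eq. (S2) then gives $G(R)\le CV(2R)+o(1)$. So $V$ is doubling and comparable to $G$.

By Eq. (4), the measures $V(R)\nu_R/G(R)$ converge to Lebesgue measure. Step 2 and $\int L\,dz=1$ give $Q/[RG(R)]\to1$ in mean square. This proves (i) and the stated asymptotics.

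Finally, (i) implies (ii) by Chebyshev's inequality. ∎

### S3. Proof of Result 2

*Necessity.* Let $U(R)=\sum_{|k|\le R}\sqrt{b_k}$. Then $V\le U^2\le(2R+1)V$. Since $F$ is monotone and $F(0)=0$,

$$c\,U(\sqrt t)^2\le\langle x^2(t)\rangle\le\big\langle U(|B_t|+1)^2\big\rangle\qquad(t\ge1).$$

Under self-averaging, $V$ is comparable to $G$, and $G(R)=R^{1+o(1)}$. Therefore $1/2\le p\le1$.

Under ergodicity, choose a lag at which the limit of $\overline{\delta^2}$ is positive. By Result 1, $V(R)$ is then comparable to $R$. The convergence (4) is locally uniform in $\lambda$, because $G$ is monotone. Equation (S2) thus gives $\max_{|k|\le R}b_k=o(V(R))$. It follows that

$$U(R)^2\ge\frac{V(R)^2}{\max_{|k|\le R}b_k}\gg R.$$

So $\langle x^2(t)\rangle/\sqrt t\to\infty$, which excludes $p=1/2$.

*Existence for $1/2<p<1$.* Let $\theta=p-1/2$, and fix $\Lambda>0$ by $K=\Lambda^2\langle|B_1|^{2p}\rangle$. The ramp

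$$\Psi_w(y)=w^\theta+\mathrm{sgn}(y)\min(|y|,w)^\theta$$

rises from $0$ to $2w^\theta$ across $[-w,w]$. With a parameter $\ell>0$, set

$$y_n=n^{1/\theta},\qquad w_n=\ell\,n^{1/(2\theta)},\qquad a_n=\Lambda\,\frac{y_n^p-y_{n-1}^p}{2w_n^\theta},$$

$$F(y)=\tanh y+\sum_{n\ge n_0}a_n\big[\Psi_{w_n}(y-y_n)-\Psi_{w_n}(-y-y_n)\big].\tag{S4}$$

Since $\theta<1/2$, the gaps between successive ramps tend to infinity. Choose $n_0$ so large that all ramps are disjoint.

The function $F$ is odd and absolutely continuous, with $F'\ge\mathrm{sech}^2y$ almost everywhere. It satisfies $F(y)\sim\Lambda y^p$ as $y\to\infty$. Hence $D(F(y))=F'(y)^2/2$ is admissible, and $\langle x^2(t)\rangle\sim Kt^p$.

From $a_n\sim\Lambda p\,n^{1/(2\theta)-1/2}/(2\theta\ell^\theta)$ we obtain

$$\sum_{y_n\le Y}a_n^2\sim k_0Y,\qquad k_0=\frac{\Lambda^2p^2}{4\theta\ell^{2\theta}}.$$

By monotone convergence and scaling, as $w\to\infty$,

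$$\int[\Psi_w(y+z)-\Psi_w(y)]^2dy\to c_\theta|z|^{2p}.$$

The constant $c_\theta$ is positive, and it is finite because $2\theta-2<-1$.

For fixed $z$, all but finitely many ramps are more than $|z|$ apart and contribute separately. The last, incomplete ramp contributes $O(a_n^2)=o(Y)$. The increments of $\tanh$ are square integrable and hence negligible. Therefore

$$\frac1Y\int_0^Y[F(y+z)-F(y)]^2dy\to k_0c_\theta|z|^{2p}.$$

Splitting $z$ into unit steps bounds the left side by $C(1+|z|)^3$ for $Y\ge1$, so we may average over $z=B_\Delta$. As $G$ is odd,

$$G(y)/y\to k_0c_\theta\langle|B_1|^{2p}\rangle\Delta^p\qquad(y\to\pm\infty).$$

Choose $\ell$ so that $k_0c_\theta=\Lambda^2$. Result 1 then gives Eq. (5) in mean square.

*The endpoints.* For $p=1$, take $D$ constant. For $p=1/2$, replace the ramps in Eq. (S4) by one fixed smooth step that rises from 0 to 1 across $[-1,1]$. Take $y_n=e^{\sqrt n}$ and $a_n=\Lambda(\sqrt{y_n}-\sqrt{y_{n-1}})$. Then $F(y)\sim\Lambda\sqrt y$, and

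$$a_n^2\sim\frac{\Lambda^2(y_n-y_{n-1})}{8\ln y_n}.$$

The same argument gives $G(y)\sim c(\Delta)\,y/\ln|y|$ with $c(\Delta)>0$. This satisfies Eq. (4) for every $\Delta$. ∎

### S4. Proof of Result 3 and its consequences

Let $P_t$ be the transition semigroup, which is strongly continuous on $L^2(\mu)$. Its Dirichlet form is

$$\mathcal D(f)=\sup_{\epsilon>0}\frac1{2\epsilon}\iint W_\epsilon(x,x')[f(x)-f(x')]^2d\mu\,d\mu'.$$

The supremum equals the limit $\epsilon\to0$, and $\mathcal D$ is lower semicontinuous in $L^2(\mu)$ [14].

*Step 1: entropy production.* For $\delta>0$, let $\Phi(r)=(r+\delta)\ln(1+r/\delta)-r$. Using $(a-b)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2$, we find

$$-\frac d{dt}\int\Phi(\rho_t)d\mu=\mathcal D\big(\Phi'(\rho_t),\rho_t\big)\ge4\,\mathcal D\big(\sqrt{\rho_t+\delta}-\sqrt\delta\big).$$

By dominated convergence, $\int\Phi(\rho_t)d\mu+\ln\delta+1\to-S(t)$ as $\delta\to0$. Fatou's lemma and lower semicontinuity then give

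$$S(t_2)-S(t_1)\ge4\int_{t_1}^{t_2}\mathcal D(\sqrt{\rho_t})\,dt.$$

Thus $S$ is nondecreasing, and $4\mathcal D(\sqrt{\rho_t})\le\sigma(t)$ for almost every $t$.

*Step 2: the variance inequality.* We show that for any $g\ge0$, with $m(t)=\langle g(x(t))\rangle$ finite and $A$ square integrable,

$$\mathrm{Var}\,A(\tau)\ge2\int_0^\tau\frac{[m(\tau)-m(s)]^2}{\sigma(s)}\,ds,\tag{S5}$$

where $0/0=0$. By truncation and Fatou's lemma, it suffices to treat bounded $g$. Then $m$ is continuous for $t>0$, because $\rho_t$ is continuous in $L^1(\mu)$.

Let $u_s=\int_0^{\tau-s}P_rg\,dr$. The conditional mean of $A$, given the path up to time $s$, is the martingale

$$\int_0^sg(x(t))dt+u_s(x(s)).$$

Its variance $v(s)$ is nondecreasing. Its increment over $[s,s+\epsilon]$ is $X_\epsilon+O(\epsilon)$, where $X_\epsilon=u_s(x(s+\epsilon))-u_s(x(s))$. For almost every $s$, therefore,

$$\frac{\langle X_\epsilon^2\rangle}{\epsilon}\to v'(s),\qquad\frac{\langle X_\epsilon\rangle}{\epsilon}=\frac1\epsilon\Big(\int_\tau^{\tau+\epsilon}m\,dt-\int_s^{s+\epsilon}m\,dt\Big)\to m(\tau)-m(s).$$

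Detailed balance gives

$$\langle X_\epsilon\rangle=\frac12\iint W_\epsilon(x,x')\,[\rho_s(x)-\rho_s(x')]\,[u_s(x')-u_s(x)]\,d\mu\,d\mu'.$$

Write the density difference as $(\sqrt\rho-\sqrt{\rho'})(\sqrt\rho+\sqrt{\rho'})$. The Cauchy–Schwarz inequality and $(\sqrt\rho+\sqrt{\rho'})^2\le2(\rho+\rho')$ give

$$\langle X_\epsilon\rangle^2\le2\epsilon\,\mathcal D(\sqrt{\rho_s})\,\langle X_\epsilon^2\rangle.$$

Hence $[m(\tau)-m(s)]^2\le\sigma(s)v'(s)/2$. Since $\int_0^\tau v'ds\le\mathrm{Var}\,A$, Eq. (S5) follows. Together with Eq. (S1) and the triangle inequality, it proves Eq. (8).

*Step 3: averaging over scales.* Let $M$ have exponent $q\ne1$, and choose the time unit so that $M(1)>0$. Define

$$\chi(u)=u-u^q,\qquad J=\int_0^1\chi(u)^2\frac{du}u=\frac{(1-q)^2}{2q(1+q)},$$

$$\mathcal N(\tau)=\frac1{M(\tau)}\int_1^\tau\chi(s/\tau)[m(\tau)-m(s)]ds,\qquad\Sigma(\tau)=\int_1^\tau\chi(s/\tau)^2\sigma(s)ds.$$

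Write $[f]_\Theta=(\ln\Theta)^{-1}\int_1^\Theta f\,d\tau/\tau$ for the logarithmic average. Equation (S5) and two applications of the Cauchy–Schwarz inequality give

$$[\mathcal N]_\Theta^2\le\tfrac12\,\big[\mathrm{Var}\,A/M^2\big]_\Theta\,[\Sigma]_\Theta.$$

The nonnegative function $\tau m/M=d\ln M/d\ln\tau$ has logarithmic average tending to $q$. The measures $d_uM(u\tau)/M(\tau)$ on $[0,1]$ converge weakly to $qu^{q-1}du$. Therefore

$$[\mathcal N]_\Theta\to q\int_0^1\chi(u)(1-u^{q-1})du=qJ.$$

Exchanging the order of integration gives $[\Sigma]_\Theta\le J[S(\Theta)-S(1)]/\ln\Theta$. Let $\Theta\to\infty$ along a sequence that realises $d_S$. We obtain

$$\limsup_{\tau\to\infty}\frac{\mathrm{Var}\,A}{M^2}\ge\frac{4q^2J}{d_S}=\frac{2q(1-q)^2}{(1+q)d_S}.\tag{S6}$$

If $\kappa=o(T)$, then $\|Q-A\|=o(M)$ by Eq. (S1), and Eq. (9) follows.

*Step 4: no assumption on $\kappa$.* Suppose that $\mathrm{EB}\to0$. Then $Q(\lambda\tau)/M(\tau)\to\lambda^q$ in mean square for each $\lambda\ge0$.

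Apply Eq. (S1) to $H_t=[Q(t+\Delta)-Q(t)]/\Delta$ with $w=2\Delta$, and call the resulting functional $A_H$. The integral $Q_H=\int_0^\tau H_tdt$ lies between $Q(\tau)-Q(\Delta)$ and $Q(\tau+\Delta)$. So $Q_H/M\to1$ in mean square. For any integer $n$ and $\tau\ge n\Delta$,

$$\|Q_H-A_H\|^2\le2\Big\langle Q_H\max_{0\le j<n}\Big[Q\Big(\frac{(j+2)\tau}n\Big)-Q\Big(\frac{j\tau}n\Big)\Big]\Big\rangle.$$

Divided by $M^2$, the right side tends to $2n^{-q}\max_{j<n}[(j+2)^q-j^q]$. This vanishes as $n\to\infty$. Hence $A_H/M\to1$ in mean square. That contradicts Eq. (S6) applied to $A_H$, whose mean also has exponent $q$. ∎

*Consequences.* Gibbs' inequality gives

$$S(t)\le\ln\int e^{-|x|^2/r^2}d\mu+\frac{\langle x^2(t)\rangle}{r^2}.$$

Taking $r^2=\langle x^2(t)\rangle$ yields $d_S\le p\,d_f$. This type of entropy-moment estimate goes back to Nash [15].

For a martingale, $m(t)=\langle x^2(t+\Delta)\rangle-\langle x^2(t)\rangle$. So $M(\tau)\sim K\Delta\tau^p$, which gives $q=p$ and Eq. (10).

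For model (1), $\rho_t$ is Gaussian in the coordinate $y$, so $d_S=1$. If $M$ is regularly varying, then $M(s^2\tau)\le Cs^{2q+2}M(\tau)$ for $s\ge1$ and large $\tau$. The first bound in Eq. (S3), applied at the scales $sR$, then gives $Z(R)\le CM(\tau)/R$. The last bound in Eq. (S3) gives $\kappa=O(\sqrt T)$.

### S5. Optimality of the coefficient

Let $r_t=|\mathbf B_t|$, where $\mathbf B$ is an $N$-dimensional Wiener process with $N>8$, and put $x(t)=r_t^q$. This is an HDP on the half-line with $D(x)=q^2x^{2-2/q}/2$, in a repulsive logarithmic potential. It obeys detailed balance with respect to the image of Lebesgue measure. Its entropy is $S=(N/2)\ln t+\text{const}$, so $d_S=N$.

By scaling, take $\tau=1$ and lag $\epsilon\to0$. Itô's formula reads

$$dx=q\,r^{q-1}d\tilde B+\tfrac12q(q+N-2)\,r^{q-2}dt,$$

with a scalar Wiener process $\tilde B$. The Burkholder–Davis–Gundy and Minkowski inequalities give $\|h_t\|\le C\epsilon(t+\epsilon)^{q-1}$. For each $t>0$, the conditional mean of $h_t/\epsilon$ given $x(t)$ tends to $q^2r_t^{2q-2}$ in mean square.

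Since $\epsilon\int_0^1(t+\epsilon)^{2q-2}dt\to0$, Eq. (S1) and dominated convergence give, in mean square,

$$Q/\epsilon\to q^2Y,\qquad Y=\int_0^1r_t^{2q-2}dt.$$

In the original variables, the ageing exponent is thus $q$, $\kappa=o(T)$, and $\mathrm{EB}\to\mathrm{Var}\,Y/\langle Y\rangle^2$.

The functional $Y$ is even in $\mathbf B$, so its first Wiener chaos vanishes. Its variance is therefore at most half the mean squared norm of its Malliavin derivative [16]:

$$\mathrm{Var}\,Y\le2(q-1)^2\int_0^1\!\!\int_0^1\min(t,t')\,\big\langle(r_tr_{t'})^{2q-4}\,\mathbf B_t\cdot\mathbf B_{t'}\big\rangle\,dt\,dt'.$$

As $N\to\infty$, we have $r_t^2/N\to t$ and $\mathbf B_t\cdot\mathbf B_{t'}/N\to\min(t,t')$. Every fixed positive or negative moment of $r_1^2/N$ stays bounded. So the integrand, divided by $N^{2q-3}$, converges and is dominated by $C(tt')^{q-1}$. The integral of its limit is

$$\int_0^1\!\!\int_0^1\min(t,t')^2(tt')^{q-2}dt\,dt'=\frac1{q(q+1)}.$$

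Also $\langle Y\rangle\sim N^{q-1}/q$. Combined with the lower bound (9), this gives

$$\lim_{N\to\infty}\ d_S\lim_{T\to\infty}\mathrm{EB}=\frac{2q(1-q)^2}{1+q}.$$

Hence the coefficient in Eq. (9) is optimal. ∎

## References

[1] J.-P. Bouchaud, J. Phys. I **2**, 1705 (1992).

[2] Y. He, S. Burov, R. Metzler and E. Barkai, Phys. Rev. Lett. **101**, 058101 (2008).

[3] F. Thiel and I. M. Sokolov, Phys. Rev. E **89**, 012115 (2014); H. Safdari et al., arXiv:1507.02450.

[4] A. G. Cherstvy, A. V. Chechkin and R. Metzler, New J. Phys. **15**, 083039 (2013). Quoted values refer to the March 2013 version, arXiv:1303.5533.

[5] A. G. Cherstvy and R. Metzler, arXiv:1307.6407; arXiv:1404.3356.

[6] N. Leibovich and E. Barkai, arXiv:1808.02737; X. Wang, W. Deng and Y. Chen, arXiv:1901.10857.

[7] *Ergodic properties of occupation times in heterogeneous media*, arXiv:2511.11099.

[8] D. Shafir and S. Burov, arXiv:2603.16121.

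[9] W. Wang, Q. Wei, I. M. Sokolov, R. Metzler and A. Chechkin, arXiv:2603.22989.

[10] Y. Kasahara and S. Kotani, Z. Wahrsch. Verw. Gebiete **49**, 133 (1979); R. Khasminskii, Stoch. Proc. Appl. **92**, 1 (2001).

[11] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020); C. Dieball and A. Godec, Phys. Rev. Lett. **130**, 087101 (2023).

[12] T. Aslyamov and M. Esposito, arXiv:2604.24626; T. Van Vu, V. T. Vo, R. Bao and K. Saito, arXiv:2611.26267.

[13] D. Hartich and A. Godec, Phys. Rev. Lett. **127**, 080601 (2021).

[14] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes* (de Gruyter, Berlin, 2011).

[15] J. Nash, Amer. J. Math. **80**, 931 (1958).

[16] D. Nualart, *The Malliavin Calculus and Related Topics* (Springer, Berlin, 2006).
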